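# The KdV–KdV Boussinesq system on the time scale 1/ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the KdV–KdV Boussinesq system, and more generally every $abcd$ system with $a=c>0$ and $b,d\ge0$, has uniformly bounded solutions on time intervals of length $1/\epsilon$. The result holds in every dimension $n$, for Sobolev regularity $s>n/2+1$. The best previous time was $\epsilon^{-2/3}$. We also prove stability on the time scale $1/\epsilon$, and we show that in dimension one uniform bounds fail on every longer scale.

## 1. Introduction

### 1.1 The problem and previous results

The Boussinesq systems of Bona, Chen and Saut [BCS] are

$$
\begin{aligned}
\partial_t\zeta+\nabla\cdot v+\epsilon\big[\nabla\cdot(\zeta v)+a\Delta\nabla\cdot v-b\Delta\partial_t\zeta\big]&=0,\\
\partial_tv+\nabla\zeta+\epsilon\big[\tfrac12\nabla|v|^2+c\Delta\nabla\zeta-d\Delta\partial_tv\big]&=0,
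\end{aligned}\tag{1}
$$

for $U=(\zeta,v):[0,T]\times\mathbb R^n\to\mathbb R\times\mathbb R^n$. When $b,d\ge0$, they are linearly well posed if $a,c\le0$ or if $a=c>0$. Their justification as models of water waves requires solutions that exist, with uniform Sobolev bounds, for times of order $1/\epsilon$ [BCL, ASL].

For $a,c\le0$, this long time existence problem was solved by Ming–Saut–Zhang [MSZ], Saut–Xu [SX1], Burtea [Bu] and Saut–Wang–Xu [SWX]. Tesfahun and Selberg [TS] recently improved the lifespan for one such system.

The remaining family $a=c>0$ contains the *KdV–KdV system*, $a=c=1/6$, $b=d=0$. Long time existence for this system is stated as an open problem in [SWX, §1]. To my knowledge, the best results are the following.

* Dispersive methods give the time $\epsilon^{-1/2}$. For $n=2$ and $s>3/2$, this is due to Linares, Pilod and Saut [LPS].
* Saut and Xu used normal forms to reach $\epsilon^{-2/3}$, for $n=1$ in [SX2] and for $n=2$ with curl-free velocity in [SX3].

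### 1.2 New results

Throughout, $a=c>0$, $b,d\ge0$, $n\ge1$ and $s>n/2+1$. The constants $C,\kappa,\kappa_0>0$ depend only on these parameters. Put

$$
M_b=1-b\epsilon\Delta,\qquad M_d=1-d\epsilon\Delta,\qquad
\|U\|_{X^s}^2=\|M_b^{1/2}\zeta\|_{H^s}^2+\|M_d^{1/2}v\|_{H^s}^2 .
$$

For the KdV–KdV system, $X^s=H^s$. We write $\operatorname{curl}v$ for the matrix $(\partial_iv_j-\partial_jv_i)$. It vanishes when $n=1$, and it is independent of time for solutions of (1).

**Theorem 1 (long time existence).** Let $R\ge1$, $0<\epsilon\le\kappa/R$, and
$$\|U_0\|_{X^s}+\|\operatorname{curl}v_0\|_{H^s}\le R.$$
Then (1) has a unique solution $U\in C([0,T];X^s)$ with $U(0)=U_0$, where
$$T=\frac{\kappa}{\epsilon R^2}.$$
It satisfies $\sup_{[0,T]}\|U\|_{X^s}\le C\|U_0\|_{X^s}$.

**Theorem 2 (stability).** Let $U,\tilde U\in L^\infty(0,T;X^s)$ have norms at most $R,\tilde R$, where $R\ge1$ and $\epsilon R\le\kappa_0$. Suppose that $U$ solves (1), and that $\tilde U$ solves (1) with a right-hand side $\mathcal R\in L^1(0,T;H^{s-1})$. Then for $t\le T$,

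$$
\|(U-\tilde U)(t)\|_{X^{s-1}}\le Ce^{C\epsilon(R^2+\tilde R)t}\Big(\|(U-\tilde U)(0)\|_{X^{s-1}}+\int_0^t\big(\|\mathcal R\|_{H^{s-1}}+\epsilon R\|\operatorname{curl}(v-\tilde v)\|_{H^{s-1}}\big)\Big).
$$

In particular, a bounded curl-free family with residual $O(\epsilon^2)$ stays within $O(\epsilon^2t)$ of the exact solution with the same data, for times of order $1/\epsilon$. This is the error estimate sought in the comparison with water waves [BCL].

**Theorem 3 (the scale $1/\epsilon$ is sharp).** Let $n=1$. For every $N\ge1$ there is $\Lambda>0$ with the following property. For all sufficiently small $\epsilon$, there are a time $t_*\le\Lambda/\epsilon$ and a solution $U\in C([0,t_*];X^s)$ of (1), with $U(0)\in C_c^\infty$, such that
$$\|U(0)\|_{X^s}\le 1/N,\qquad \|U(t_*)\|_{X^s}\ge N.$$

Thus, if $\epsilon T_\epsilon\to\infty$, uniform bounds on $[0,T_\epsilon]$ fail even for arbitrarily small data. Theorem 3 does not assert blow-up, and no optimality is claimed for $n\ge2$.

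### 1.3 Method

We start from the idea used by Lannes, Linares and Saut [LLS] for the Euler–Poisson system. They reach the time $1/\epsilon$ by treating a dispersive system as a hyperbolic one whose symmetrizer is a solution-dependent elliptic operator, in their case $e^{\epsilon\phi}-\epsilon\Delta$. Related symmetrizers are used in [SX1, SWX].

For (1) with $b=d=0$ and $L=1+a\epsilon\Delta$, the corresponding operator is formally $L^{-1}(L+\epsilon\zeta)$. Section 3 constructs a self-adjoint version of it away from the frequency sphere $\{L(\xi)=0\}$.

On that sphere there is a real obstruction. The growth rates of the linearization at a constant state $(z,0)$ satisfy
$$\lambda^2=-|\xi|^2L(L+\epsilon z)/(M_bM_d).$$
Where $L=-\epsilon z/2$, they are real and of size $\sqrt\epsilon\,|z|$. So a linear estimate with growth rate $O(\epsilon)$ cannot follow from sup norms of the coefficients alone.

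However, the two modes responsible for this instability have opposite, nonzero group velocities. In Section 4 we complete the symmetrizer by a quartic term that measures how much of one mode has yet to cross the other. This term is modelled on Glimm's interaction potential [Gl] and on the bilinear virial identities of Planchon and Vega [PV]. Its decrease absorbs the $O(\sqrt\epsilon)$ coupling at a cost $O(\epsilon)$.

## 2. Notation and the main linear estimate

Replacing $(\epsilon,U,b,d)$ by $(a\epsilon,U/a,b/a,d/a)$, we assume from now on that $a=c=1$. Set
$$h=\sqrt\epsilon\le1,\qquad D=-i\nabla,\qquad L=1+\epsilon\Delta .$$
We use the same letters for $L,M_b,M_d$ and for their radial symbols. The $L^2$ norm, and the operator norm on $L^2$, are written $\|\cdot\|$. The Hermitian product is $(\cdot,\cdot)$. The *spectrum* of a function is the support of its Fourier transform.

Given a function $\beta$ and a symbol $\sigma(\xi,\eta)$, define
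$$\widehat{T_{\beta,\sigma}u}(\xi)=(2\pi)^{-n}\int\sigma(\xi,\eta)\hat\beta(\xi-\eta)\hat u(\eta)\,d\eta .$$
Since $\|\hat f\|_{L^1}\le C\|f\|_{H^{s-1}}$, Young's inequality gives

$$
|\sigma(\xi,\eta)|\le m(\xi-\eta)\quad\Longrightarrow\quad\|T_{\beta,\sigma}\|\le C\|m(D)\beta\|_{H^{s-1}}.\tag{2}
$$

We use two standard commutator bounds.

**Lemma 4.** Let $\beta\in H^s$.

(i) For $\chi\in C_c^\infty$ and all $h>0$,
$$\|[\chi(hD),\beta]\|\le C_\chi h\|\beta\|_{H^s},\qquad\|[\chi(hD),\beta]\partial_j\|\le C_\chi\|\beta\|_{H^s}.$$

(ii) For $r\in\{s-1,s\}$, $\ \|[\langle D\rangle^r,\beta]\partial_ju\|\le C\|\beta\|_{H^s}\|u\|_{H^r}$.

*Proof.* The functions $\chi(h\xi)$ and $\xi_j\chi(h\xi)$ have Lipschitz constants $O(h)$ and $O(1)$. Hence $|\chi(h\xi)-\chi(h\eta)|\le Ch|\xi-\eta|$ and $|\chi(h\xi)-\chi(h\eta)||\eta_j|\le C|\xi-\eta|$. Now (2) gives (i).

For (ii), the quantity $|\langle\xi\rangle^r-\langle\eta\rangle^r||\eta|$ is at most $C|\xi-\eta|\langle\eta\rangle^r$ if $|\xi-\eta|\le|\eta|/2$. Otherwise it is at most $C\langle\xi-\eta\rangle^s\langle\eta\rangle^{r+1-s}$. Apply Young's inequality in each region. ∎

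Given real coefficients $(Z,V)$, define, for complex-valued $U=(\zeta,v)$,
$$\mathcal PU=(M_b\partial_t\zeta+L\nabla\cdot v,\ M_d\partial_tv+L\nabla\zeta),\qquad
\mathcal NU=(V\cdot\nabla\zeta+Z\nabla\cdot v,\ V\cdot\nabla v).$$
Let $\Pi=\Pi_K=\mathbf 1_{|D|\le K}$, where $2/h\le K\le\infty$. Consider

$$
\mathcal PU+\epsilon\Pi\mathcal NU=F,\qquad \Pi U=U.\tag{3}
$$

Put $\theta(\xi)=M_d(\xi)^{1/2}\langle h\xi\rangle^{-2}$. For a sufficiently small constant $\kappa_*>0$, we assume

$$
\|(Z,V)\|_{L^\infty H^s}+\|\theta(D)\partial_tZ\|_{L^\infty H^{s-1}}\le R,\qquad R\ge1,\qquad\epsilon R\le\kappa_* .\tag{H}
$$

**Proposition 5.** Assume (H). If $U\in L^\infty(0,T;X^0)$ solves (3) with $F\in L^1(0,T;L^2)$, then $U\in C([0,T];X^0)$ and

$$
\|U(t)\|_{X^0}\le C_0\|U(0)\|_{X^0}+C_0\int_0^t\big(\epsilon R^2\|U\|_{X^0}+\|F\|\big).\tag{4}
$$

The constant $C_0\geq1$ is independent of $\epsilon,R,K,T$.

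Sections 3–5 prove this proposition. Until the last step we take $K<\infty$. Then $U$ is absolutely continuous in time with values in every Sobolev space, which justifies the computations.

## 3. The symmetrizer away from the sphere

**Lemma 6.** Fix $\delta_0>0$ and let $\Gamma=\{\xi:|h|\xi|-1|\ge\delta_0\}$. If $K<\infty$ and $U$ has spectrum in $\Gamma$, then (4) holds, with $C_0$ and $\kappa_*$ depending on $\delta_0$.

*Proof.* On $\Gamma$ we have $\langle h\xi\rangle^2\le C|L(\xi)|$. Write $r=\max(|\xi|,|\eta|)$ and set
$$\sigma(\xi,\eta)=\mathbf 1_\Gamma(\xi)\mathbf 1_\Gamma(\eta)\frac{M_d(r)}{L(r)},\qquad S=T_{Z,\sigma}.$$
The operator $S$ is self-adjoint, because $Z$ is real and $\sigma$ is real and symmetric. We claim that, for $v$ with spectrum in $\Gamma$,

$$
\|S\|\le CR,\qquad\|\nabla M_d^{-1}S\|\le CR/h,\tag{5}
$$
$$
\|M_d^{-1}L\nabla\cdot Sv-\mathbf 1_\Gamma(D)(Z\nabla\cdot v)\|\le CR\|v\|,\tag{6}
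$$
$$
|((\partial_tS)v,v)|\le CR\|M_d^{1/2}v\|^2.\tag{7}
$$

Each follows from (2), (H) and a pointwise bound for $\xi,\eta\in\Gamma$.

For (5), we have $|\sigma|\le C$. Moreover $|\xi||\sigma|/M_d(\xi)\le C/h$. Indeed, $|\xi|/M_d(\xi)\le C/h$ if $d>0$, and $|\sigma|\le C\langle h\xi\rangle^{-2}$ if $d=0$.

For (6), the relevant symbol is $i$ times
$$
\xi\,\frac{L(\xi)M_d(r)}{M_d(\xi)L(r)}-\eta=(\xi-\eta)+\xi\,\frac{(1+d)\,\epsilon\,(r^2-|\xi|^2)}{M_d(\xi)L(r)} .
$$
It is bounded by $C|\xi-\eta|$, since $0\le r^2-|\xi|^2\le2r|\xi-\eta|$ and $\epsilon r^2\le C|L(r)|$.

For (7), note that $\theta$ is comparable to $\langle h\xi\rangle^{-2}$ if $d=0$, and to $\langle h\xi\rangle^{-1}$ if $d>0$. Since $|\xi-\eta|\le2r$,
$$|\sigma|\le C\theta(r)M_d(r)^{1/2}\le C\theta(\xi-\eta)M_d(\xi)^{1/2}M_d(\eta)^{1/2}.$$
This proves the claim.

Now let $E=\|U\|_{X^0}^2+\epsilon(Sv,v)$. By (5), $E$ is comparable to $\|U\|_{X^0}^2$ when $\kappa_*$ is small. Writing $F=(F_1,F_2)$, we obtain from (3)

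$$
\begin{aligned}
\tfrac12E'={}&\operatorname{Re}(F,U)+\tfrac\epsilon2((\nabla\cdot V)U,U)+\tfrac\epsilon2((\partial_tS)v,v)\\
&+\epsilon\operatorname{Re}\big(M_d^{-1}L\nabla\cdot Sv-Z\nabla\cdot v,\ \zeta\big)\\
&+\epsilon\operatorname{Re}(M_d^{-1}Sv,F_2)-\epsilon^2\operatorname{Re}(\Pi M_d^{-1}Sv,\ V\cdot\nabla v).
\end{aligned}
$$

We use (7) on the first line. We use (6) on the second, recalling that $\zeta$ has spectrum in $\Gamma$. After integration by parts, (5) bounds the last term by $C\epsilon^2R^2h^{-1}\|v\|^2$. Therefore
$$E'\le C\epsilon R^2E+C\|F\|E^{1/2},$$
which gives (4). ∎

## 4. Two modes that cross transversally

**Lemma 7.** Let $e$ be a unit vector, $k_0\in\mathbb R^n$ and $\delta,\gamma>0$. Let $\omega$ and $p_\nu^\pm,q_\nu^\pm$ ($0\le\nu\le n$) be real functions in $C_c^\infty(\mathbb R^n)$, with
$$e\cdot\nabla\omega\ge\gamma\quad\text{on }B(k_0,2\delta).$$
Let $\beta_\nu$ be real, with $\|\beta_\nu\|_{L^\infty H^s}\le R$ and $R\ge1$. Suppose that $w=(w_+,w_-)\in W^{1,1}(0,T;L^2)$ has spectrum in $h^{-1}B(k_0,\delta)$ and solves

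$$
\partial_tw_\pm\pm\frac ih\omega(hD)w_\pm+ih\sum_\nu\beta_\nu\big(p_\nu^\pm(hD)w_\pm+q_\nu^\pm(hD)w_\mp\big)=G_\pm .\tag{8}
$$

Then, with $C$ independent of $h\in(0,1]$, $R$ and $T$,

$$
\|w(t)\|\le C\|w(0)\|+C\int_0^t\big(h^2R^2\|w\|+\|G\|\big).\tag{9}
$$

No relation between $q_\nu^+$ and $q_\nu^-$ is assumed. The plain energy estimate would therefore give only the rate $hR$.

*Proof.* Fix a real Schwartz function $g$ on $\mathbb R$ with $\int g^2=1$ and $\operatorname{supp}\hat g\subset[-\delta,\delta]$. For $y\in\mathbb R$ put
$$g_y(x)=g(e\cdot x-y),\qquad\Phi_y(x)=\int_{-\infty}^{e\cdot x-y}g^2=\int_y^\infty g_{y'}(x)^2\,dy'.$$
Define
$$\rho_\pm(y)=\|g_yw_\pm\|^2,\qquad\mu=\|w\|^2=\int(\rho_++\rho_-)\,dy,\qquad Q=\int\rho_+\rho_-\,dy .$$

For $p\in C_c^\infty$, the operator $p(hD)$ is convolution with $\check p_h=h^{-n}\check p(\cdot/h)$, and $\int|x|^j|\check p_h|\,dx\le Ch^j$. By Young's inequality, an operator whose kernel is bounded by $|x-x'|^j|\check p_h(x-x')|$ has norm $O(h^j)$. We use this fact repeatedly.

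**Step 1: the flux is positive.** Let $J_y=\frac ih[\omega(hD),\Phi_y]$. Write $u=e\cdot x-y$ and $u'=e\cdot x'-y$. The kernel of $J_y-g_y\,(e\cdot\nabla\omega)(hD)\,g_y$ is
$$\frac ih\,\check\omega_h(x-x')\Big[\int_u^{u'}g^2-(u'-u)g(u)g(u')\Big].$$
The bracket is $O(|u-u'|^3)$. This follows from the trapezoidal rule and the identity
$$\tfrac12\big(g(u)^2+g(u')^2\big)-g(u)g(u')=\tfrac12\big(g(u)-g(u')\big)^2.$$
So the operator has norm $O(h^2)$, uniformly in $y$. The spectrum of $g_yw_\pm$ lies in $h^{-1}B(k_0,2\delta)$. Hence

$$
(J_yw_\pm,w_\pm)\ge\gamma\rho_\pm(y)-Ch^2\mu .\tag{10}
$$

**Step 2: the sources.** Write (8) as $\partial_tw_\pm\pm\frac ih\omega(hD)w_\pm=f_\pm$, and set
$$\Sigma_\pm(y)=2\operatorname{Re}(g_y^2f_\pm,w_\pm),\qquad\Sigma=\int\big(|\Sigma_+|+|\Sigma_-|\big)\,dy.$$
We claim that

$$
\Sigma\le ChR\,Q^{1/2}+Ch^2R\,\mu+2\|G\|\mu^{1/2}.\tag{11}
$$

The terms $G_\pm$ contribute at most $2\|G\|\mu^{1/2}$, because $\int g_y^2\,dy=1$.

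A diagonal term $-ih\beta p(hD)w_\pm$ contributes $-ih([g_y^2\beta,p(hD)]w_\pm,w_\pm)$ to $\Sigma_\pm(y)$, since $\beta$ and $p$ are real. As $H^s\subset W^{1,\infty}$,
$$\int\big|g_y(x)^2\beta(x)-g_y(x')^2\beta(x')\big|\,dy\le CR|x-x'| .$$
Its contribution to $\Sigma$ is therefore at most $Ch^2R\mu$.

An off-diagonal term $-ih\beta q(hD)w_\mp$ contributes to $\Sigma$ at most

$$
\begin{aligned}
2h\int|\beta|\,|q(hD)w_\mp|\,|w_\pm|\,dx
&=\frac{2h}{\|g\|_{L^3}^3}\iint|g_y\beta|\,|g_yq(hD)w_\mp|\,|g_yw_\pm|\,dx\,dy\\
&\le Ch\int\alpha(y)\,\|g_yq(hD)w_\mp\|\,\rho_\pm(y)^{1/2}\,dy,
\end{aligned}
$$

where $\alpha(y)=\|g_y\beta\|_{L^\infty}$. Let $l=\lfloor n/2\rfloor+1\le s$. Sobolev embedding, Leibniz's rule and Fubini's theorem give
$$\int\alpha^2\,dy\le C\int\|g_y\beta\|_{H^l}^2\,dy\le C\|\beta\|_{H^l}^2\le CR^2 .$$
Also $\|[g_y,q(hD)]\|\le Ch$, so that
$$\|g_yq(hD)w_\mp\|\le C\rho_\mp(y)^{1/2}+Ch\mu^{1/2}.$$
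By Cauchy–Schwarz in $y$, the contribution is at most $ChR(Q^{1/2}+h\mu)$. This proves (11).

**Step 3: the interaction potential.** Set
$$I=\iint_{y<y'}\rho_+(y)\rho_-(y')\,dy\,dy',\qquad0\le I\le\mu^2,$$
and
$$m_+(y)=\int_{-\infty}^y\rho_+=((1-\Phi_y)w_+,w_+),\qquad m_-(y)=\int_y^\infty\rho_-=(\Phi_yw_-,w_-).$$
Because the two signs in (8) are opposite,
$$\partial_tm_+=-(J_yw_+,w_+)+\int_{-\infty}^y\Sigma_+,\qquad\partial_tm_-=-(J_yw_-,w_-)+\int_y^\infty\Sigma_- .$$
Using (10), we get
$$I'=\int\big(\rho_-\,\partial_tm_++\rho_+\,\partial_tm_-\big)\,dy\le-2\gamma Q+Ch^2\mu^2+\mu\Sigma .$$
We also have $\mu'\le\Sigma$. By (11), the functional $\Psi=\mu^2+I$ satisfies

$$
\begin{aligned}
\Psi'&\le-2\gamma Q+ChR\,\mu\,Q^{1/2}+Ch^2R\,\mu^2+C\|G\|\mu^{3/2}\\
&\le Ch^2R^2\mu^2+C\|G\|\mu^{3/2}.
\end{aligned}
$$

Now $\mu^2\le\Psi\le2\mu^2$. For every $\varsigma>0$ we thus have
$$\frac d{dt}(\Psi+\varsigma)^{1/4}\le C\big(h^2R^2\|w\|+\|G\|\big).$$
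Integrating and letting $\varsigma\to0$ gives (9). ∎

## 5. Proof of Proposition 5

**Step 1: frequencies near the sphere.** Let $K<\infty$, $\beta_0=Z$, and $\beta_\nu=V_\nu$ for $1\le\nu\le n$. System (3) reads

$$
\mathbf M(hD)\partial_tU+\frac ih\mathbf H(hD)U+ih\,\Pi\sum_\nu\beta_\nu\mathbf N_\nu(hD)U=F,\tag{12}
$$

where $\mathbf M(k)=\operatorname{diag}\big(1+b|k|^2,\,(1+d|k|^2)I_n\big)$ and
$$
\mathbf H(k)=(1-|k|^2)\begin{pmatrix}0&k^T\\k&0\end{pmatrix},\qquad
\mathbf N_0(k)=\begin{pmatrix}0&k^T\\0&0\end{pmatrix},\qquad
\mathbf N_\nu(k)=k_\nu I_{n+1}\quad(\nu\ge1).
$$
Put
$$\Omega(k)=\frac{|k|(1-|k|^2)}{\sqrt{(1+b|k|^2)(1+d|k|^2)}},\qquad\gamma=\frac1{\sqrt{(1+b)(1+d)}} .$$
If $|k_0|=1$, then $\nabla\Omega(k_0)=-2\gamma k_0$. Fix $\delta\in(0,1/4)$ such that $-k_0\cdot\nabla\Omega\ge\gamma$ on $B(k_0,2\delta)$ for every unit vector $k_0$.

On such a ball, choose a smooth real orthogonal matrix $\mathbf O(k)$ whose first two rows are $2^{-1/2}(1,\pm k^T/|k|)$. Its other rows span $\{0\}\times k^\perp$. With $\mathbf A=\mathbf O\mathbf M^{-1/2}$ we have
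$$\mathbf A\mathbf M\mathbf A^T=I_{n+1},\qquad\mathbf A\mathbf H\mathbf A^T=\operatorname{diag}(\Omega,-\Omega,0,\dots,0).$$
The matrices $\mathbf M$ and $\mathbf N_\nu$ preserve the plane spanned by $(1,0)$ and $(0,k)$, and act as real scalars on $\{0\}\times k^\perp$. Hence $\mathbf A\mathbf N_\nu\mathbf A^T$ is block diagonal. Its blocks are a real $2\times2$ matrix and a real multiple of $I_{n-1}$.

Let $\chi\in C_c^\infty(B(k_0,\delta))$ and $w=(\chi\mathbf A\mathbf M)(hD)U$. Then $\chi(hD)U=\mathbf A^T(hD)w$, and $\|w\|=\|\chi(hD)U\|_{X^0}$. Apply $(\chi\mathbf A)(hD)$ to (12). Since $\chi(hD)\Pi=\chi(hD)$, we obtain
$$\partial_tw+\frac ih(\mathbf A\mathbf H\mathbf A^T)(hD)w+ih\sum_\nu\beta_\nu(\mathbf A\mathbf N_\nu\mathbf A^T)(hD)w=G,$$
where
$$G=(\chi\mathbf A)(hD)F-i\epsilon\sum_\nu[(\chi\mathbf A)(hD),\beta_\nu]\,\mathbf N_\nu(D)U.$$
By Lemma 4(i), $\|G\|\le C\|F\|+C\epsilon R\|U\|$.

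Only the values of the symbols on $B(k_0,\delta)$ act on $w$. We may therefore replace them by real $C_c^\infty$ symbols, keeping $\Omega$ unchanged on $B(k_0,2\delta)$. The first two components of $w$ then satisfy the hypotheses of Lemma 7, with $e=-k_0$.

Each remaining component solves $\partial_tw_j+ih\sum_\nu\beta_\nu p_\nu(hD)w_j=G_j$ with real $p_\nu$. Lemma 4(i) gives
$$\frac d{dt}\|w_j\|^2=2\operatorname{Re}(G_j,w_j)-ih\sum_\nu([\beta_\nu,p_\nu(hD)]w_j,w_j)\le2\|G_j\|\|w_j\|+C\epsilon R\|w_j\|^2 .$$
Altogether, $\|\chi(hD)U(t)\|_{X^0}$ is bounded by the right-hand side of (4), for a suitable constant.

**Step 2: summation.** Choose finitely many such cutoffs whose sum $\chi_*$ equals $1$ on $\{||k|-1|\le\delta_0\}$, for some $\delta_0>0$. This choice is independent of $h$.

The function $(1-\chi_*(hD))U$ has spectrum in $\Gamma$. It solves (3) with right-hand side
$$(1-\chi_*(hD))F+\epsilon\Pi[\chi_*(hD),\mathcal N]U.$$
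By Lemma 4(i), this has norm at most $C\|F\|+C\epsilon R\|U\|$. Applying Lemma 6 and adding the estimates from Step 1 proves (4) for $K<\infty$.

**Step 3: the case $K=\infty$.** The equation gives $\partial_tU\in L^1H^{-3}$, so $U$ is weakly continuous with values in $X^0$. Take $\varphi\in C_c^\infty(B(0,1))$ with $\varphi(0)=1$. For integers $j\ge2/h$ set
$$U_j=\varphi(D/j)U,\qquad F_j=\varphi(D/j)F+\epsilon[\mathcal N,\varphi(D/j)]U.$$
The commutators are uniformly bounded on $L^2$ by Lemma 4(i). They tend to zero on each element of $H^1$, and hence on each element of $L^2$. By dominated convergence, $F_j\to F$ in $L^1L^2$.

For every finite $K'\ge j$,
$$\mathcal PU_j+\epsilon\Pi_{K'}\mathcal NU_j=\Pi_{K'}F_j.$$
Apply (4) and Gronwall's lemma to $U_j-U_{j'}$, with $K'=\max(j,j')$. This shows that $(U_j)$ is Cauchy in $C([0,T];X^0)$. Thus $U$ is continuous, and (4) passes to the limit. ∎

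## 6. Proofs of Theorems 1 and 2

Consider the system

$$
\mathcal PU+\epsilon\Pi\big(\nabla\cdot(\zeta v),\ \tfrac12\nabla|v|^2\big)=0,\qquad\Pi U=U,\tag{13}
$$

which is (1) when $K=\infty$. Suppose that a real solution satisfies $\|U\|_{L^\infty X^s}\le R$, with $R\geq1$ and $\epsilon R\le1$. Since $|\theta L|\le M_d^{1/2}$ and $\theta\le C$, the first equation gives
$$\|\theta(D)\partial_t\zeta\|_{H^{s-1}}\le C\|M_d^{1/2}v\|_{H^s}+C\epsilon\|\zeta v\|_{H^s}\le CR .$$
So $(Z,V)=(\zeta,v)$ satisfies (H) with $CR$ in place of $R$, provided $\epsilon R$ is small enough. In this section $\mathcal N$ always has these coefficients.

**Proof of Theorem 2.** The difference $W=U-\tilde U=(z,u)$ solves
$$\mathcal PW+\epsilon\mathcal NW=-\mathcal R-\epsilon\Big(u\cdot\nabla\tilde\zeta+z\nabla\cdot\tilde v,\ \ \sum_ju_j\nabla\tilde v_j+(\operatorname{curl}u)v\Big).$$
We apply $\langle D\rangle^{s-1}$, and use Lemma 4(ii) and the fact that $H^{s-1}$ is an algebra. Then $\langle D\rangle^{s-1}W$ solves (3) with $K=\infty$ and
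$$\|F\|\le\|\mathcal R\|_{H^{s-1}}+C\epsilon(R+\tilde R)\|W\|_{H^{s-1}}+C\epsilon R\|\operatorname{curl}u\|_{H^{s-1}} .$$
Proposition 5 and Gronwall's lemma conclude the proof. ∎

**Proof of Theorem 1.** For $K<\infty$, system (13) with data $\Pi U_0$ is an ordinary differential equation in $\Pi L^2$. Its solution is real and satisfies $\operatorname{curl}v=\Pi\operatorname{curl}v_0$. Since
$$\tfrac12\nabla|v|^2=v\cdot\nabla v+(\operatorname{curl}v)v,$$
the function $\langle D\rangle^sU$ solves (3) with

$$
F=-\epsilon\Pi[\langle D\rangle^s,\mathcal N]U-\epsilon\Pi\langle D\rangle^s\big(0,(\operatorname{curl}v)v\big).\tag{14}
$$

As long as $\|U\|_{X^s}\le4C_0R$, Lemma 4(ii) gives $\|F\|\le C\epsilon R\|U\|_{X^s}$. For small $\kappa$, Proposition 5 applies. With Gronwall's lemma it yields
$$\|U(t)\|_{X^s}\le C_0e^{C\epsilon R^2t}\|U_0\|_{X^s}\le2C_0\|U_0\|_{X^s}\qquad\text{for }t\le T=\frac{\kappa}{\epsilon R^2} .$$
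By continuity, the solution exists on $[0,T]$ and obeys this bound, for every $K$.

The time derivatives are bounded in $L^\infty H^{s-3}$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges as $K\to\infty$, weakly-$*$ in $L^\infty X^s$ and strongly in $C([0,T];L^2_{\rm loc})$. The limit $U$ solves (1) with data $U_0$ and obeys the same bound.

Finally, $\langle D\rangle^sU$ solves (3) with $K=\infty$ and with $F\in L^\infty L^2$ given by (14). Proposition 5 then shows that $U\in C([0,T];X^s)$. Two solutions with the same data have the same curl, so uniqueness follows from Theorem 2, once $2C_0\kappa\le\kappa_0$. ∎

## 7. Proof of Theorem 3

We place a wave packet of frequency $1/h$ on a long, low plateau, where it is unstable. Write $\tau=\epsilon t$, $y=\epsilon x$, $b_1=1+b$ and $d_1=1+d$. Recall that $\gamma=(b_1d_1)^{-1/2}\le1$. Fix a real $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\Lambda\ge1$ and $z=\Lambda^{-3/4}$.

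**The profiles.** Let $(Z,V)(\tau,y)$ solve
$$\partial_\tau Z+\partial_yV=0,\qquad\partial_\tau V+\partial_yZ=0,\qquad(Z,V)|_{\tau=0}=\Big(z\psi\big(\tfrac y{9\Lambda}\big),0\Big).$$
Then $(Z,V)=(z,0)$ for $|y|\le8\Lambda$ and $0\le\tau\le\Lambda$.

Let $(A,B)(\tau,y)$ solve

$$
b_1\partial_\tau A-2\partial_yB+izB=0,\qquad d_1\partial_\tau B-2\partial_yA=0,\tag{15}
$$

with data $z\,\psi(\frac y{3\Lambda})\,e^{izy/4}(\sqrt{d_1},\,i\sqrt{b_1})$. This is a symmetric hyperbolic system with speeds $\pm2\gamma$. For $0\le\tau\le\Lambda$, its solution is therefore supported in $|y|\le8\Lambda$, where $(Z,V)=(z,0)$.

System (15) has the plane wave solution
$$z\,e^{\gamma z\tau/2+izy/4}\big(\sqrt{d_1},\,i\sqrt{b_1}\big).$$
By finite speed of propagation, $(A,B)$ equals this wave at $\tau=\Lambda$ for $|y|\le\Lambda$. Hence

$$
\|(Z,V,A,B)(0)\|_{L^2_y}\le C\Lambda^{-1/4},\qquad\|A(\Lambda)\|_{L^2_y}\ge\Lambda^{-1/4}e^{\gamma\Lambda^{1/4}/2}.\tag{16}
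$$

**The approximate solution.** For $0\le t\le\Lambda/\epsilon$, define
$$\tilde U=h\,(Z,V)(\epsilon t,\epsilon x)+2h^{s+1}\operatorname{Re}\big[(A,B)(\epsilon t,\epsilon x)\,e^{ix/h}\big].$$
For $f\in C_c^\infty$, $r\ge0$ and $j\neq0$, Plancherel's theorem gives, as $h\to0$,

$$
\|hf(\epsilon x)\|_{H^r}\to\|f\|,\qquad\|h^{r+1}f(\epsilon x)e^{ijx/h}\|_{H^r}\to|j|^r\|f\| .\tag{17}
$$

The limits are uniform on bounded subsets of $C_c^\infty$. The norms concentrate at $h\xi=0$ and $h\xi=j$ respectively, so the weights $M_b^{1/2}$ and $M_d^{1/2}$ change the limits only by fixed factors.

Thus $\tilde U$ is bounded in $L^\infty X^s$ uniformly in $h$, and
$$\limsup_{h\to0}\|\tilde U(0)\|_{X^s}\le C\Lambda^{-1/4},$$
with $C$ independent of $\Lambda$. By (16), we can fix $\Lambda$ so large that this upper limit is less than $1/N$ and $\|A(\Lambda)\|>N$. From now on, implied constants may depend on $\Lambda$ and $N$.

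**The residual.** On the amplitude of $f(\epsilon t,\epsilon x)e^{ix/h}$, the operator $\partial_x$ acts as $h^{-1}(i+h^3\partial_y)$. Consequently, on such amplitudes,
$$L\partial_x=-2h^2\partial_y+O(h^5),\qquad \epsilon h\,\partial_x=ih^2+O(h^5),$$
$$M_b\partial_t=b_1h^2\partial_\tau+O(h^5),\qquad M_d\partial_t=d_1h^2\partial_\tau+O(h^5).$$
The residual $\mathcal R$ of $\tilde U$ in (1) has three parts, which we estimate in $H^{s-1}$ using (17).

* The terms involving only $(Z,V)$ have amplitude $O(h^6)$, because the terms of order $h^3$ cancel. Their norm is $O(h^5)$.
* The terms linear in the packet cancel at order $h^{s+3}$. This follows from (15) and from $(Z,V)=(z,0)$ on the support of $(A,B)$. What remains has amplitude $O(h^{s+6})$ and norm $O(h^6)$.
* The terms quadratic in the packet have amplitude $O(h^{2s+3})$ and norm $O(h^{s+3})$.

Hence $\|\mathcal R\|_{H^{s-1}}=O(h^4)$, uniformly on $[0,\Lambda/\epsilon]$.

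**Conclusion.** Let $U$ be the solution of (1) with data $\tilde U(0)\in C_c^\infty$. Suppose that, along a sequence $\epsilon\to0$, its $X^s$ norm stays below $N$ as long as it exists in $[0,\Lambda/\epsilon]$. Repeated application of Theorem 1 shows that $U$ then exists on that whole interval. Theorem 2 gives
$$\|(U-\tilde U)(\Lambda/\epsilon)\|_{H^{s-1}}=O(h^2).$$

Let $\Pi_*$ be the Fourier projection on $[\frac1{2h},\frac2h]$. At time $\Lambda/\epsilon$ we have $\|\Pi_*(\zeta-\tilde\zeta)\|_{H^s}=O(h)$. On the other hand, the concentration in (17) gives
$$\|\Pi_*\tilde\zeta\|_{H^s}\to\|A(\Lambda)\|>N.$$
So $\|U(\Lambda/\epsilon)\|_{X^s}>N$ for small $\epsilon$, a contradiction. ∎
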